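\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\RRe}{\operatorname{Re}}

\begin{document}

\title[Sharp convergence for the heated string]{Sharp uniform convergence to equilibrium\\ and exact decay rates for the heated string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a decay estimate for the heated string which holds in every Sobolev norm from the energy level upwards, is linear in the initial distance to equilibrium, and is uniform over all data of a given energy. Both its rate and its dependence on the initial amount of heat are optimal. A nearly cold string remains undamped during a logarithmically long time, which we determine up to a bounded error.

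We also find all decay rates of individual solutions. Two different solutions of the same energy approach each other at an exact, finite exponential rate belonging to an explicit set. For all but countably many energies, an injective analytic map takes the whole nonlinear flow into the linearized one. The exceptional set is not empty.
\end{abstract}

\keywords{heated string, decay rates, Floquet exponent, unique continuation, linearization}
\subjclass[2020]{35B40, 35M13, 74F05, 37L10}
\maketitle

\section{Introduction}

We ask how quickly a vibrating, heat conducting string comes to rest. The model is the minimal system of one-dimensional nonlinear thermoelasticity,
\begin{equation}\label{eq}
\begin{cases}
u_{tt}-u_{xx}=\mu\theta_x & \text{in }(0,\infty)\times(0,\pi),\\
\theta_t-\theta_{xx}=\mu\theta u_{tx} & \text{in }(0,\infty)\times(0,\pi),\\
u=\theta_x=0 & \text{on }(0,\infty)\times\{0,\pi\},\\
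(u,u_t,\theta)|_{t=0}=(u_0,v_0,\theta_0),
\end{cases}
\end{equation}
for the displacement $u$ and the temperature $\theta$, with $\mu\ne0$. We assume that
\begin{equation}\label{data}
u_0\in H^1_0(0,\pi),\qquad v_0\in L^2(0,\pi),\qquad 0\le\theta_0\in L^1(0,\pi),\quad\theta_0\not\equiv0.
\end{equation}
Winkler \cite{W1} constructed global weak solutions for such data. They conserve the energy
\[
E=\int_0^\pi\Big(\frac12u_t^2+\frac12u_x^2+\theta\Big)dx,
\]
and the equilibrium of this energy is $u=0$, $\theta=\theta_\infty:=E/\pi$. For data in $H^2\times H^1_0\times H^1$ with $\theta_0>0$, Cie\'slak, Jendrej and Stinner \cite[Theorem 1.1]{CJS} proved that
\[
U:=(u_x,u_t,\theta-\theta_\infty)
\]
decays exponentially in $H^s$ for $\frac34<s<1$. Bies and Cie\'slak \cite[Theorem 1.1]{BC26} then obtained exponential decay in $L^2$ under \eqref{data}. Both theorems are upper bounds with a prefactor depending on the solution in an unspecified way. We find the optimal uniform bound, and the exact rate of every solution.

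Sobolev norms will be those of the $2\pi$-periodic extensions, odd for $u$ and even for $\theta$. We put $\cH^s:=H^s\times H^s\times H^{s+1}$ and
\[
\delta_s:=\|u_{0x}\|_{H^s}+\|v_0\|_{H^s}+\|\theta_0-\theta_\infty\|_{H^s},
\]
where for $s=0$ the last norm is replaced by that of $L^1$. Two parameters matter:
\[
\kappa:=\mu^2\theta_\infty,\qquad \eta:=\frac1E\int_0^\pi\theta_0\,dx\in(0,1].
\]
We call $\eta$ the heat fraction. Our estimate contains two exponents, which depend on $\kappa$ only. The first is
\begin{equation}\label{alpha}
\alpha:=\min\Big\{\rho,\frac{1-\rho}2\Big\},\quad\text{where }\rho\in(0,1)\text{ solves }(1-\rho)(1+\rho^2)=\kappa\rho .
\end{equation}
For the second, let $u^0$ solve the free wave equation with fixed ends, and let $\Lambda(u^0)$ be the principal Floquet exponent of the resulting time-periodic heat equation, with Neumann conditions:
\begin{equation}\label{Lambda}
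\Lambda(u^0):=\lim_{t\to\infty}\frac1t\log\int_0^\pi\vartheta\,dx,\qquad \vartheta_t-\vartheta_{xx}=\mu u^0_{tx}\vartheta,\quad\vartheta|_{t=0}=1.
\end{equation}
We define $\gamma$ as the infimum of $\Lambda(u^0)$ over free waves of energy $E$. We have no closed formula for $\gamma$, but Lemma \ref{floquet} shows that
\begin{equation}\label{gamma}
\tfrac18\min\{\kappa,\sqrt\kappa\}\le\gamma\le2\min\{\kappa,\sqrt\kappa\}.
\end{equation}

\begin{theorem}\label{main}
Let $\mu\neq0$, $\theta_\infty>0$ and $s\ge0$. There is $C=C(\mu,\theta_\infty,s)$ such that every solution of \eqref{eq}, \eqref{data} with energy $\pi\theta_\infty$ and $\delta_s<\infty$ satisfies
\begin{equation}\label{mainest}
\|U(t)\|_{\cH^s}\le C\min\big\{1,\ \eta^{-\alpha/\gamma}e^{-\alpha t}\big\}\,\delta_s\qquad\text{for all }t\ge1.
\end{equation}
Conversely, for every $\eta\in(0,\frac12]$ there are smooth data with this energy and heat fraction $\eta$ for which
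\begin{equation}\label{lower}
\|U(t)\|_{\cH^s}\ge\frac{\delta_s}C\qquad\text{for }1\le t\le\frac1\gamma\log\frac1\eta-C.
\end{equation}
\end{theorem}

Thus the factor $\eta^{-\alpha/\gamma}$ is optimal up to a constant. For the data of \cite{CJS} one can take $s=1$, which gives decay of $(u,u_t,\theta-\theta_\infty)$ in $H^2\times H^1\times H^2$.

The linearization of \eqref{eq} at the equilibrium acts on the $n$-th Fourier mode $(n\hat u_n,\hat v_n,\hat\theta_n)$ of $U$, $n\ge1$, by the matrix
\[
A_n=\begin{pmatrix}0&n&0\\-n&0&-\mu n\\0&\mu\theta_\infty n&-n^2\end{pmatrix},\qquad
q_n(\lambda):=\det(\lambda-A_n)=(\lambda^2+n^2)(\lambda+n^2)+\kappa n^2\lambda .
\]
Let $\Sigma_0:=\{-\RRe\lambda: q_n(\lambda)=0\text{ for some }n\geq1\}$. We shall see that its minimum is $\alpha$ and that its closure is $\overline\Sigma=\Sigma_0\cup\{\kappa/2\}$. Put
\[
\Sigma:=\Sigma_0\ \text{ if }\kappa\le1,\qquad \Sigma:=\overline\Sigma\ \text{ if }\kappa>1.
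\]
Finally, let $\cM^s$ be the analytic manifold of states $U\in\cH^s$ with positive temperature and energy $\pi\theta_\infty$. Every solution of this energy lies in $\cM^0$ for $t>0$.

\begin{theorem}\label{rates}
Let $U$ and $\tilde U$ be different solutions of energy $\pi\theta_\infty$, where $\tilde U=0$ is allowed. Then
\[
\beta:=-\lim_{t\to\infty}\frac1t\log\|U(t)-\tilde U(t)\|_{\cH^0}
\]
exists and belongs to $\Sigma$; in particular it is finite. For every $b<\beta+\alpha$, the difference $U-\tilde U$ equals a solution of the linearized system up to an error $O(e^{-bt})$ in $\cH^0$.

If $\tilde U=0$ and $s\ge0$, every $\beta\in\Sigma$ occurs for some datum in $\cM^s$, and $\beta=\alpha$ on an open dense subset of $\cM^s$.
\end{theorem}

In particular, the rate in \eqref{mainest} cannot be increased. For most energies the correspondence with the linear system can be made exact.

\begin{theorem}\label{linear}
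For all $\kappa>0$ outside a countable set there are real analytic maps $\Psi_n:\cM^0\to\R^3$, $n\ge1$, such that $D\Psi_n(0)$ is the $n$-th Fourier mode,
\[
\Psi_n(U(t))=e^{tA_n}\Psi_n(U(0))\qquad\text{for all }U(0)\in\cM^0,\ t\ge0,
\]
and $U\mapsto(\Psi_n(U))_{n\ge1}$ is injective. There is a value of $\kappa$ for which no such maps exist.
\end{theorem}

The two exponents in \eqref{mainest} belong to two stages of the motion. The damping of the wave is proportional to the temperature, so a cold string first vibrates almost freely. Meanwhile the vibration amplifies the small amount of heat at the rate $\Lambda\ge\gamma$. Once the heat is comparable with the total energy, relaxation at the rate $\alpha$ begins.

The proof is arranged as follows. In Section \ref{prelim} we multiply $\theta$ by the exponential of a primitive of the velocity. This removes the singular potential $u_{tx}$, and all remaining coefficients are bounded by the energy. Section \ref{unit} derives a Harnack inequality and Sobolev estimates with constants depending on the energy alone. Section \ref{cold} treats the first stage. There we combine an entropy inequality with a pointwise comparison between the true evolution and \eqref{Lambda}, and we find the waiting time for each individual datum. Section \ref{spectral} is devoted to the linearized system. In Section \ref{unique} we exclude superexponential decay, and in Section \ref{nonres} we exclude resonances by a monodromy argument. The three theorems are proved in Section \ref{conclusions}.

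We close with the relation to earlier work. Stability near equilibrium in one-dimensional nonlinear thermoelasticity goes back to Slemrod \cite{Sl}. For \eqref{eq}, large regular solutions and their convergence are due to Bies and Cie\'slak \cite{BC23,BC25}. For rough data, Winkler proved existence and two-sided temperature bounds \cite{W1}, uniform convergence of $u$ and $\theta$ \cite{W2}, and well-posedness for $\theta_0\in L^2$ \cite{W3}. We go through the local theory again only because we need uniform constants and analytic dependence. The two correction terms in our entropy functional are those of \cite{BC26}. The spectrum of the linear system was analyzed in \cite{Ha} and \cite{CJS}; the rate obtained in \cite{CJS} is at most $\alpha/3$.

Several tools come from other settings. Exponential substitutions for rough potentials are used in \cite{HL}, and Harnack inequalities for principal Floquet exponents in \cite{HPS}. Spectral gaps and convex weights are classical in unique continuation \cite{Lax,LP}. Theorems \ref{rates} and \ref{linear} are modelled on the results of Foias and Saut \cite{FS1,FS2} for the Navier--Stokes equations. Here, however, the flow does not smooth the wave, and the decay rates accumulate at $\kappa/2$. The local construction of a single $\Psi_n$ follows Sternberg \cite{St}; see \cite{KR,Bu} for general results on such Koopman eigenfunctions.

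\section{Preliminaries}\label{prelim}

Replacing $(u,\theta)$ by $(\mu u,\mu^2\theta)$, we assume from now on that $\mu=1$ and $\theta_\infty=\kappa$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\kappa$ and $s$, and $a\asymp b$ means $cb\le a\le Cb$. We work on $\R/2\pi\mathbb Z$ with normalized measure and write $\av f$ for the mean of $f$. In terms of the complex Fourier coefficients,
\[
\|f\|_s^2:=\sum_n(1+n^2)^s|\hat f_n|^2,\qquad |f|_s:=\max\Big\{\|f\|_{L^1},\ \sup_{n\ne0}|n|^s|\hat f_n|\Big\}.
\]
Thus $|f|_0=\|f\|_{L^1}$ and $|f|_s\le\|f\|_s$. The heat semigroup does not increase $|\cdot|_s$, and
\begin{equation}\label{heat}
\|e^{t\partial_x^2}f\|_{s+1}\le C(1+t^{-3/4})|f|_s .
\end{equation}
By the Gronwall inequality we mean the following form of \cite[Lemma 7.1.1]{He}. If $y\ge0$ is integrable on $(0,t_0)$ and $y(t)\le at^{-\nu}+B\int_0^t(t-\tau)^{-3/4}y(\tau)\,d\tau$ with $0\le\nu<1$, then $y(t)\le C(B,\nu,t_0)at^{-\nu}$.

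Put
\[
v:=u_t,\qquad p:=u_x,\qquad r:=v+p,\qquad m:=\av\theta .
\]
Then $\av r=0$, and $v$ and $p$ are the odd and even parts of $r$. The system and its energy become
\begin{equation}\label{sys}
r_t=r_x+\theta_x,\qquad\theta_t=\theta_{xx}+(\theta v)_x-\theta_xv,\qquad \tfrac12\|r\|_0^2+m=\kappa,
\end{equation}
and $m(0)=\eta\kappa$. A \emph{solution} is a pair
\[
r\in L^\infty(0,\infty;L^2),\qquad 0\le\theta\in L^\infty(0,\infty;L^1)\cap L^2_{\rm loc}((0,\infty);H^1),
\]
with $\theta$ even, which satisfies the two differential equations and attains the data in the sense of distributions. This includes the solutions considered in \cite{BC23,BC26,CJS,W1}.

Let $Y$ be the primitive of $v$ with mean zero. Then $Y_t=p+\theta-m$. We set
\[
\vp:=e^Y\theta .
\]
For a smooth $\chi$ with compact support in $t>0$, the function $e^Y\chi$ lies in $L^\infty_tH^1$ and has its time derivative in $L^2_tL^2$. It is therefore an admissible test function in the heat equation. Since $\vp_x=e^Y(\theta_x+v\theta)$, we find that the system is equivalent to
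\begin{equation}\label{new}
r_t=r_x+\theta_x,\qquad \vp_t=\vp_{xx}+G,\qquad G:=-2v\vp_x+(v^2+p+\theta-m)\vp,
\end{equation}
where $\theta=e^{-Y}\vp$.

\begin{lem}\label{tame}
If $s\ge0$ and $\|r\|_0+|\vp|_0\le M$, then
\[
\|\theta\|_{s+1}+|G|_s\le C(M,s)\big(\|\vp\|_{s+1}+\|\vp\|_1\|r\|_s\big).
\]
\end{lem}

\begin{proof}
We use $|n|^s\le C(|k|^s+|n-k|^s)$, Young's convolution inequality, and $\sum_n(1+|n|)^s|\hat g_n|\le C\|g\|_{s+1}$. They give
\begin{equation}\label{prod}
\begin{aligned}
|fg|_s&\le C(\|f\|_s\|g\|_0+\|f\|_0\|g\|_s),\\
|fg|_s&\le C(|f|_s\|g\|_1+|f|_0\|g\|_{s+1}),\\
|fg|_s&\le C(\|f\|_{s+1}|g|_0+|f|_0\|g\|_{s+1}),\\
\|fg\|_{s+1}&\le C(\|f\|_{s+1}\|g\|_1+\|f\|_1\|g\|_{s+1}).
\end{aligned}
\end{equation}
The last line and the exponential series yield $\|e^{\pm Y}-1\|_{s+1}\le C(M,s)\|r\|_s$, and then the bound for $\theta$. In $G$, apply the first line to $v\vp_x$, $p\vp$ and $v^2$, the second to $v^2\cdot\vp$, and the third to $(\theta-m)\vp$.
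\end{proof}

\section{Estimates on bounded time intervals}\label{unit}

We begin with the linear equation behind \eqref{new}.

\begin{lem}\label{harnack}
Let $a_1\in C([0,t_0];L^2)$ and $a_0\in C([0,t_0];L^1)$ be real, with $\|a_1\|_0+|a_0|_0\le M$. For $f\in L^1$ the problem
\[
\vp_t=\vp_{xx}+a_1\vp_x+a_0\vp,\qquad\vp(0)=f,
\]
has a unique mild solution $\Gamma(t)f$ with $t^{3/4}\|\Gamma(t)f\|_1$ bounded. With constants depending only on $M$ and $t_0$:
\begin{itemize}
\item[(i)] $|\Gamma(t)f|_0+t^{3/4}\|\Gamma(t)f\|_1\le C|f|_0$;
\item[(ii)] if two such pairs of coefficients differ by at most $\eps$ in $L^2\times L^1$, then $\|\Gamma(t)f-\tilde\Gamma(t)f\|_1\le C\eps t^{-1/2}|f|_0$;
\item[(iii)] if $f\ge0$, then $\Gamma(t)f\ge0$, and $\Gamma(t_0)f\ge c\av f$ at every point.
\end{itemize}
\end{lem}

\begin{proof}
We have $|a_1\vp_x+a_0\vp|_0\le C\|\vp\|_1$. Existence, uniqueness, (i) and (ii) therefore follow from Duhamel's formula, \eqref{heat} and the Gronwall inequality. Nonnegativity holds for smooth data and coefficients by the maximum principle, and in general by (i) and (ii).

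Duhamel's formula and (i) also give
\[
\|\Gamma(t)f-e^{t\partial_x^2}f\|_{L^\infty}\le C\int_0^t(t-\tau)^{-1/2}\tau^{-3/4}d\tau\,|f|_0\le Ct^{-1/4}|f|_0 .
\]
Divide the circle into $N$ equal arcs and let $\tau=t_0/N^2$. At time $\tau$ the heat kernel is at least $c_0N$ at distances up to $4\pi/N$. So for $f\ge0$ and each arc $I$,
\[
\Gamma(\tau)f\ge\Gamma(\tau)(f1_I)\ge(c_0N-CN^{1/2})\av{f1_I}
\]
on $I$ and its two neighbours. Fix $N$ so that the bracket is at least $c_0N/2$. The same bound holds from any initial time. Starting with an arc for which $\av{f1_I}\ge\av f/N$ and iterating $N^2$ times, we obtain (iii).
\end{proof}

\begin{prop}\label{local}
The solution with data \eqref{data} exists, is unique and conserves the energy. It is continuous in $L^2\times L^1$ for $t\ge0$, its temperature is positive for $t>0$, and
\begin{equation}\label{mass}
\begin{gathered}
m(t')\asymp m(t)\ \text{ for }|t-t'|\le1,\qquad \theta(t,x)\asymp m(t)\ \text{ for }t\ge1,\\
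\|\theta(t)\|_1\le C(1+t^{-3/4})m(t).
\end{gathered}
\end{equation}
If $\delta_s<\infty$, then $U\in C((0,\infty);\cH^s)$, and for $t_0\ge0$, $0<t\le1$,
\begin{equation}\label{step}
t^{3/4}\|\vp(t_0+t)\|_{s+1}+\|r(t_0+t)-r(t_0,\cdot+t)\|_s\le C\big(|\vp(t_0)|_s+m(t_0)\|r(t_0)\|_s\big).
\end{equation}
The solution maps $S(t):\cM^s\to\cM^s$ are real analytic, and
\begin{equation}\label{lip}
\|U(1)\|_{\cH^s}\le C(M)\,\delta_s\qquad\text{if }\delta_s\le M.
\end{equation}
\end{prop}

\begin{proof}
Consider pairs $(r,\vp)$ which are continuous in $L^2\times L^1$ on $[0,\tau]$ and in $H^s\times H^{s+1}$ on $(0,\tau]$, where $\tau\le1$, with the norm
\[
\sup_{0<t\le\tau}\big(\|r\|_s+|\vp|_s+t^{3/4}\|\vp\|_{s+1}\big).
\]
Lemma \ref{tame} also holds for complex functions. Hence $(r,\vp)\mapsto(\theta_x,G)$ is an entire map into the space normed by $\sup_t t^{3/4}(\|\theta_x\|_s+|G|_s)$. It is bounded, and so Lipschitz, on bounded sets. By \eqref{heat}, the Duhamel integrals for \eqref{new} map this space back to the first with norm at most $C\tau^{1/4}$. The contraction principle gives a local solution, whose lifespan depends on $\|r_0\|_s+|\vp_0|_s$. Its dependence on the data is analytic, and Lipschitz on bounded sets.

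Take first $s=0$. Lemma \ref{harnack} gives $\vp>0$ for $t>0$. Moreover $\frac{d}{dt}\frac12\|r\|_0^2=\av{v\theta_x}=-m'$, so the energy is conserved. It bounds $\|r\|_0$, $\|Y\|_1$ and $|\vp|_0$. The solution is thus global, and Lemma \ref{harnack} applies on each unit interval with $M=M(\kappa)$. This gives \eqref{mass}; for the lower bound on $m$ note that $cm(t)\le m(t+1)\le Cm(t')$ if $t\le t'\le t+1$.

For an arbitrary solution in the sense of Section \ref{prelim}, Duhamel's formula from a time $t_0>0$ and the Gronwall inequality give $\|\vp(t)\|_1\le C'(t-t_0)^{-3/4}$ for $t_0<t\le1$, with $C'$ independent of $t_0$. As $t_0\to0$, $Y(t_0)\to Y(0)$ uniformly by compactness, so $\vp(t_0)\to\vp_0$ as distributions. Hence the solution satisfies the same fixed point equation and coincides with the one constructed above.

It suffices to prove \eqref{step} for $t_0=0$. As long as the solution stays in $\cH^s$, put $y:=\|\vp\|_{s+1}+\|\vp\|_1\|r\|_s$. By Lemma \ref{tame},
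\[
\|r(t)-r_0(\cdot+t)\|_s\le C\int_0^ty\,d\tau,\qquad
\|\vp(t)\|_{s+1}\le Ct^{-3/4}|\vp_0|_s+C\int_0^t(t-\tau)^{-3/4}y\,d\tau .
\]
Since $\|\vp(t)\|_1\le Cm(0)t^{-3/4}$ and $t^{-3/4}\le(t-\tau)^{-3/4}$, it follows that
\[
y(t)\le Ct^{-3/4}\big(|\vp_0|_s+m(0)\|r_0\|_s\big)+C\int_0^t(t-\tau)^{-3/4}y\,d\tau .
\]
The Gronwall inequality yields \eqref{step}, and with it the persistence of regularity. Finitely many local steps now give the analyticity of $S(t)$ and, by comparison with the equilibrium, \eqref{lip}.
\end{proof}

\section{The cold stage}\label{cold}

We define the waiting time as
\[
T:=\inf\{t\ge0: m(t)\ge\kappa/2\}.
\]

\begin{lem}\label{entropy}
The time $T$ is finite, and
\begin{align}
m(t)&\le Ce^{-c(T-t)}&&\text{for }0\le t\le T,\label{before}\\
\|U(t)\|_{\cH^0}&\le Ce^{-c(t-T)}&&\text{for }t\ge T+1.\label{after}
\end{align}
\end{lem}

\begin{proof}
For $t\ge1$ let $h:=\log(\theta/\kappa)$, $H:=-\av h$ and $D:=\|h_x\|_0^2$. The temperature is positive, continuous in $H^1$ and continuously differentiable in $H^{-1}$. So the chain rule gives $h_t=h_{xx}+h_x^2+v_x$ in $H^{-1}$, and
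\begin{equation}\label{ident}
\begin{gathered}
H'=-D,\qquad \av{uv}'=\|v\|_0^2-\|p\|_0^2-\av{p(\theta-m)},\\
\av{hY}'=-\|v\|_0^2-\av{h_x(u+v)}+\av{h_x^2Y}+\av{h(\theta-m)}.
\end{gathered}
\end{equation}
By \eqref{mass} and the Poincar\'e inequality,
\begin{equation}\label{Hcomp}
H-\log\frac\kappa m=\Big\langle\frac\theta m-1-\log\frac\theta m\Big\rangle\asymp\Big\|\frac\theta m-1\Big\|_0^2\le C\min\{1,D\}.
\end{equation}
Also $\log(\kappa/m)\ge1-m/\kappa=\|r\|_0^2/(2\kappa)$.

As in \cite{BC26}, we use the correction $K:=\av{hY}+\frac12\av{uv}$. Since $\av{hY}=\av{Y\log(\theta/m)}$, we have $|K|\le C\min\{1,H\}$. By \eqref{ident}, \eqref{Hcomp} and Young's inequality, $K'\le-\frac14\|r\|_0^2+CD$. Hence for small $\eps=\eps(\kappa)$ the functional $L:=H+\eps K$ satisfies
\[
L\asymp H,\qquad|L-\log(\kappa/m)|\le C,\qquad L'\le-c(D+\|r\|_0^2).
\]
If $m\le\kappa/2$, then $\|r\|_0^2\ge\kappa$ and $L'\le-c$. If $m\ge\kappa/2$, then $H\le C(D+\|r\|_0^2)$ and $L'\le-cL$.

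The first inequality shows that $T<\infty$ and that $L(t)\ge c(T-t)$ for $1\le t\le T$. Together with \eqref{mass}, this proves \eqref{before}. Next, $L(T+1)\le C$ by \eqref{mass}, and $L'\le-c\min\{1,L\}$ for all $t\geq1$. Thus
\[
\|r\|_0^2+\|\theta-\kappa\|_0^2\le CH\le Ce^{-c(t-T)}\qquad\text{for }t\ge T+1.
\]
Now \eqref{after} follows from \eqref{lip} for $t\ge T+2$ and from \eqref{mass} otherwise.
\end{proof}

A free wave has the form $r^0(t)=r^0_0(\cdot+t)$. The substitution of Section \ref{prelim} turns the equation in \eqref{Lambda} into
\begin{equation}\label{per}
\vp_t=\vp_{xx}-2v^0\vp_x+\big((v^0)^2+p^0\big)\vp .
\end{equation}
Let $P$ be its solution operator over the period $2\pi$.

\begin{lem}\label{floquet}
If $\frac12\|r^0_0\|_0^2=\kappa$, then the limit $\Lambda$ in \eqref{Lambda} exists, $\Lambda\le C$, and
\begin{equation}\label{growth}
\av{P^kf}\asymp e^{2\pi k\Lambda}\av f\qquad\text{for }f\ge0,\ k\ge0.
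\end{equation}
Moreover, \eqref{gamma} holds.
\end{lem}

\begin{proof}
By Lemma \ref{harnack}, $Pf\asymp\av f$ pointwise for $f\ge0$. So $a_k:=\av{P^k1}$ satisfies $P^k1\asymp a_k$, whence $a_{k+l}\asymp a_ka_l$. The sequence $\log a_k+C$ is subadditive and $\log a_k-C$ is superadditive. Fekete's lemma gives a number $\Lambda$ with $|\log a_k-2\pi k\Lambda|\le C$, and the first assertions follow.

We now drop the superscript $0$. For $h=\log\vartheta$ we have $h=\Lambda t+O(1)$, and \eqref{ident} holds without the terms containing $\theta-m$. Thus the time average of $D$ is $\Lambda$, those of $\|v\|_0^2$ and $\|p\|_0^2$ are $\kappa$, and that of $\|u+v\|_0^2$ is at most $2\kappa$. Furthermore $\av{hY}$ is bounded, and $\|Y\|_{L^\infty}\le\frac\pi{\sqrt3}\|v\|_0\le3\sqrt\kappa$. Averaging the identity for $\av{hY}'$ gives
\[
\kappa\le\sqrt{2\kappa\Lambda}+3\sqrt\kappa\,\Lambda ,
\]
so $\Lambda\ge\min\{\kappa/8,\sqrt\kappa/6\}$.

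For the upper bound take $v=2\sqrt\kappa\sin x\cos t$. The maximum principle gives $\Lambda\le2\sqrt\kappa$. The inequality
\[
\tfrac12\tfrac d{dt}\|\vartheta\|_0^2=-\|\vartheta_x\|_0^2-2\av{v\vartheta\vartheta_x}\le\|v\|_{L^\infty}^2\|\vartheta\|_0^2
\]
gives $\Lambda\le2\kappa$.
\end{proof}

\begin{prop}\label{waiting}
Let $\eta\le\frac12$. Let $\Lambda$ be the exponent of a free wave with $\frac12\|r^0_0\|_0^2=\kappa$ and $\|r^0_0-r_0\|_0\le2\sqrt\kappa\,\eta$, for instance $r^0_0=(1-\eta)^{-1/2}r_0$. Then
\[
\Big|T-\frac1\Lambda\log\frac1\eta\Big|\le C.
\]
\end{prop}

\begin{proof}
By \eqref{mass} and \eqref{before}, for $t\le T$,
\[
\|r(t)-r^0(t)\|_0+|\theta(t)-m(t)|_0\le C\eta+\int_0^t\|\theta\|_1d\tau+2m(t)\le Ce^{-c(T-t)}.
\]
So the coefficients of the equations for $\vp$ in \eqref{new} and \eqref{per} differ by at most $Ce^{-c(T-t)}$ in $L^2\times L^1$. Let $k=\lfloor T/2\pi\rfloor$. For $j<k$ let $P_j$ be the linear solution operator on $[2\pi j,2\pi(j+1)]$ with the coefficients of \eqref{new}. Lemma \ref{harnack} bounds $|P_jf-Pf|$ from above and both $P_jf$ and $Pf$ from below. Hence, for $f\ge0$,
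\[
(1+\eps_j)^{-1}Pf\le P_jf\le(1+\eps_j)Pf,\qquad\eps_j:=Ce^{-c(T-2\pi j)}.
\]
The operators preserve order and $\sum_{j<k}\eps_j\le C$. Therefore $\vp(2\pi k)\asymp P^k\vp(0)$. By \eqref{mass} and \eqref{growth}, $\kappa/2=m(T)\asymp\eta e^{\Lambda T}$. Since $\Lambda\ge\gamma>0$, the claim follows.
\end{proof}

Although $T$ can be arbitrarily large, the higher norms stay under control up to this time.

\begin{prop}\label{coldHs}
We have $\|U(t)\|_{\cH^s}\le C\delta_s$ for $1\le t\le T+1$. If $\theta_0$ is constant and $\eta\le\frac12$, then $\|r(t)\|_s\ge c\delta_s$ for $0\le t\le T-C$.
\end{prop}

\begin{proof}
If $\delta_s\le\sqrt\kappa$, then $T=0$ and the upper bound is \eqref{lip}. It thus suffices to obtain the bound $C(1+\delta_s)$. Put $a_k=|\vp(k)|_s$, $R_k=\|r(k)\|_s$ and $m_k=m(k)$. For every $\eps>0$ we have $|f|_s\le\eps\|f\|_{s+1}+C_\eps|f|_0$. So \eqref{step} gives
\begin{equation}\label{rec}
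a_{k+1}\le\tfrac12a_k+Cm_k(1+R_k),\qquad|R_{k+1}-R_k|\le C_1(a_k+m_kR_k).
\end{equation}
Consequently $Q_k:=1+R_k+2C_1a_k$ satisfies $Q_{k+1}\le(1+Cm_k)Q_k$. By \eqref{prod},
\[
a_0\le C\big(|\theta_0|_s+m_0(1+R_0)\big),
\]
and $\sum_{k\le T+1}m_k\le C$ by \eqref{before}. Hence $Q_k\le C(1+\delta_s)$ for $k\le T+1$. Another use of \eqref{step} and Lemma \ref{tame} gives the upper bound.

Now let $\theta_0$ be constant and $\eta\le\frac12$. Then $R_0\ge\sqrt\kappa$, so $\delta_s\asymp R_0$, $a_0\le Cm_0R_0$ and $R_k\le CR_0$. Summing the first inequality in \eqref{rec} and using \eqref{step}, we get for $t\le T$
\[
\big|\|r(t)\|_s-R_0\big|\le C\sum_{k\le t}(a_k+m_kR_k)\le CR_0\sum_{k\le t}m_k\le CR_0e^{-c(T-t)}.\qedhere
\]
\end{proof}

\section{Spectral analysis of the linear system}\label{spectral}

Let $\psi:=\vp-\av\vp$ and $z:=(r,\psi)$. We denote by $X^s$ and $Z^s$ the spaces of such pairs, of mean zero and with $\psi$ even, with the norms $\|r\|_s+\|\psi\|_{s+1}$ and $\|r\|_s+|\psi|_s$. The energy determines the missing mean:
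\[
\av\vp=\frac{\kappa-\frac12\|r\|_0^2-\av{e^{-Y}\psi}}{\av{e^{-Y}}}=\kappa+O(\|z\|_{X^0}^2).
\]
Thus $z$ is a global analytic chart, which identifies $\cM^s$ with an open subset of $X^s$. This set is connected: one can first deform $\theta$ linearly to its mean and then scale $r$ to zero. By \eqref{prod}, $\|U\|_{\cH^s}\asymp\|z\|_{X^s}$ on bounded subsets of $\cH^0$.

To first order, $\theta-\kappa=\psi-\kappa Y$. So \eqref{new} takes the form
\begin{equation}\label{abstract}
z'=Az+\cN(z),\qquad Az:=\big(r_x+\psi_x-\kappa v,\ \psi_{xx}+\kappa(p+\psi-\kappa Y)\big).
\end{equation}
Explicitly, let $\Theta:=\theta-\kappa-\psi+\kappa Y$. Then
\[
\Theta=\kappa(e^{-Y}-1+Y)+(e^{-Y}-1)\psi+(\av\vp-\kappa)e^{-Y},
\]
the first component of $\cN$ is $\Theta_x$, and the second is the mean-free part of
\[
-2v\psi_x+v^2\vp+(p+\theta-m)(\vp-\kappa)+\kappa\Theta .
\]
All these terms are at least quadratic. By \eqref{prod}, $\cN:X^s\to Z^s$ is analytic and
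\begin{align}
\|\cN(z)\|_{Z^s}&\le C\|z\|_{X^0}\|z\|_{X^s},\label{N1}\\
\|\cN(z)-\cN(\tilde z)\|_{Z^s}&\le C(\|z\|_{X^s}+\|\tilde z\|_{X^s})\|z-\tilde z\|_{X^s},\label{N2}
\end{align}
on bounded subsets of $X^0$ and of $X^s$, respectively.

Write $p=\sum P_n\cos nx$, $v=\sum V_n\sin nx$ and $\psi=\sum n^{-1}W_n\cos nx$. Then $\|z\|_{X^s}^2\asymp\sum n^{2s}|(P_n,V_n,W_n)|^2$, and $A$ acts on $(P_n,V_n,W_n)$ by the matrix
\[
B_n=\begin{pmatrix}0&n&0\\-n&-\kappa&-1\\ \kappa n&\kappa^2&\kappa-n^2\end{pmatrix},
\]
which is similar to $A_n$.

\begin{lem}\label{roots}
The roots of $q_1$ are simple and their largest real part is $-\alpha$. For $n\ge2$ all roots of $q_n$ have real part less than $-\alpha$, and $\kappa/2>\alpha$. For large $n$ the roots are
\[
-n^2+y_n,\qquad-\frac{y_n}2\pm i\big(n+O(n^{-1})\big),\qquad\text{where }y_n=\kappa+O(n^{-2}).
\]
For such $n$ we have $y_n<\kappa$ if $\kappa\le1$, and $y_n>\kappa$ if $\kappa>1$. In particular, the infimum of any nonempty subset of $\Sigma_0$ belongs to $\Sigma$.
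\end{lem}

\begin{proof}
The real roots of $q_n$ are the numbers $-\sigma$ with $0<\sigma<n^2$ and
\begin{equation}\label{fn}
\kappa=f_n(\sigma):=\Big(1-\frac\sigma{n^2}\Big)\Big(\sigma+\frac{n^2}\sigma\Big).
\end{equation}
Given such a root, the other two have product $n^4/\sigma$ and sum $-y$, where $y=n^2-\sigma$ satisfies
\[
\kappa=g_n(y):=f_n(n^2-y)=y\Big(1-\frac y{n^2}+\frac1{n^2-y}\Big).
\]
The function $f_1$ decreases from $\infty$ to $0$ on $(0,1)$, and $f_1(\rho)=\kappa$. The other two roots of $q_1$ have sum $-(1-\rho)$ and product $1/\rho>1$, so they are not real. This proves the first assertion. Also $g_1(y)\ge2y$, whence $\kappa\ge2(1-\rho)\ge4\alpha$.

Let $n\ge2$. If $0<\sigma\le\rho$, then $f_n(\sigma)>f_1(\sigma)\ge\kappa$. If $0<y\le1-\rho$, then $g_n(y)\le\frac43y<g_1(y)\le\kappa$. Thus real roots are less than $-\rho$, and the others have real part less than $-(1-\rho)/2$.

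Since $g_n(y)=y+O(n^{-2})$ on bounded sets, there is a solution $y_n=\kappa+O(n^{-2})$ of $g_n(y)=\kappa$. The sum and product above give the remaining roots. The sign of $\kappa-y_n$ is seen by rewriting $g_n(y)=\kappa$ as
\[
(\kappa-y)\Big(1-\frac y{n^2}\Big)=\frac{y(1-\kappa)}{n^2}+\frac{y^2}{n^2(n^2-y)}.\qedhere
\]
\end{proof}

For $b\notin\overline\Sigma$, let $\Pi_b$ act in each block as the spectral projection of $B_n$ for the eigenvalues with $-\RRe\lambda<b$.

\begin{lem}\label{semigroup}
For $t>0$,
\begin{equation}\label{sg}
\|e^{tA}\|_{X^s\to X^s}\le Ce^{-\alpha t},\qquad\|e^{tA}\|_{Z^s\to X^s}\le C(1+t^{-3/4})e^{-\alpha t}.
\end{equation}
For $b\notin\overline\Sigma$ there is $\eps>0$ such that, with constants depending also on $b$, the operator $e^{tA}(I-\Pi_b)$ satisfies \eqref{sg} with $b+\eps$ in place of $\alpha$, and
\[
\|e^{-tA}\Pi_b\|_{Z^s\to X^s}\le Ce^{(b-\eps)t}.
\]
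For $0\ne\xi\in X^s$, the limit $-\lim t^{-1}\log\|e^{tA}\xi\|_{X^s}$ exists. It is the infimum of $-\RRe\lambda$ over the eigenvalues at which $\xi$ has a nonzero component.
\end{lem}

\begin{proof}
For large $n$, the first and third rows of $B_n$ show that the non-real eigenvalues have eigenvectors $(1,\pm i,0)+O(n^{-1})$. The first two rows show that the real one has an eigenvector $(0,0,1)+O(n^{-2})$. So these blocks are diagonalized by matrices which are uniformly bounded together with their inverses. Only finitely many blocks remain, and by Lemma \ref{roots} any Jordan cell among them decays strictly faster than $e^{-\alpha t}$. This gives all the bounds from $X^s$ to $X^s$. It also gives the upper bound for $e^{tA}\xi$, up to a polynomial factor. The matching lower bound follows by projecting onto a single generalized eigenspace.

It remains to treat $(0,\psi)\in Z^s$, for which $n^s|W_n|\le Cn|\psi|_s$. The vector $(0,0,1)$ has a bounded component along the real eigenvector and components $O(n^{-2})$ along the other two. The first contribution is estimated by $\sum n^2e^{-n^2t}\le Ct^{-3/2}$, after splitting off the required exponential factor. The second is estimated by $\sum n^{-2}<\infty$. Only finitely many real eigenvalues occur in the range of $\Pi_b$, so the bound for negative times follows as well.
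\end{proof}

\section{Unique continuation}\label{unique}

The nonlinearity in the heat equation maps $H^1$ only into $L^1$. The gaps between consecutive squares turn out to be just large enough to compensate for this loss.

\begin{prop}\label{uc}
Let $z$, $\tilde z$ be two solutions of energy $\pi\kappa$, and $w:=z-\tilde z$. If $\|w(t)\|_{X^0}=O(e^{-bt})$ for every $b$, then the solutions coincide.
\end{prop}

\begin{proof}
Write $w=(\omega,\zeta)$, so that
\[
\omega_t-\omega_x=f,\qquad\zeta_t-\zeta_{xx}=g.
\]
By \eqref{mass}, \eqref{abstract} and \eqref{N2}, $\|f\|_0+|g|_0\le C\|w\|_{X^0}$ for $t\ge t_0>0$, with $C$ depending on $t_0$. In view of \eqref{after}, we have more precisely
\begin{equation}\label{gsmall}
|g|_0\le C(\|\omega\|_0+\|\zeta\|_0)+o(1)\|w\|_{X^0}\qquad\text{as }t\to\infty.
\end{equation}

\textbf{Step 1: Vanishing for large times.} Let $t_1\ge1$, $N\in\mathbb N$ and $b=(N+\frac12)^2$. Write $[a]:=\sup_{t\ge t_1}e^{b(t-t_1)}a(t)$ and $W:=[\|w\|_{X^0}]<\infty$. Integrating the transport equation from infinity gives $[\|\omega\|_0]\le CW/b$. We integrate the equation for $\hat\zeta_n$ from infinity if $|n|\le N$, and from $t_1$ otherwise. This gives
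\[
[|\hat\zeta_n|]\le|\hat\zeta_n(t_1)|+\frac{[|g|_0]}{|n^2-b|}.
\]
Since $|n^2-b|=(|n|+N+\frac12)\big||n|-N-\frac12\big|$, the sum $\sum_n(n^2+N^2)(n^2-b)^{-2}$ is bounded independently of $N$. Therefore
\[
[\|\zeta\|_0]\le\|\zeta(t_1)\|_0+CW/N,\qquad[\|\zeta\|_1]\le\|\zeta(t_1)\|_1+C[|g|_0].
\]
With \eqref{gsmall} we arrive at
\[
W\le C\|w(t_1)\|_{X^0}+\big(C/N+\eps(t_1)\big)W,
\]
where $\eps(t_1)\to0$ as $t_1\to\infty$, independently of $N$. For a fixed large $t_1$, the quantity $W$ thus stays bounded as $N\to\infty$. This forces $w(t)=0$ for $t>t_1$.

\textbf{Step 2: Backward uniqueness.} Let $t_*\ge0$ be minimal such that $w=0$ on $(t_*,\infty)$, and suppose $t_*>0$. Take $0<\delta<\min\{1,t_*/2\}$, $t_1=t_*-\delta$ and $K\ge1$. Put
\[
\Phi(t):=\frac K2(t-t_1)^2,\qquad W:=\max_{[t_1,t_*]}e^\Phi\|w\|_{X^0}.
\]
Fix $t\in[t_1,t_*]$ and let $b=\Phi'(t)\in[0,K\delta]$. Then $\Phi(\tau)-\Phi(t)=b(\tau-t)+\frac K2(\tau-t)^2$. Integrating the transport equation from $t_*$ gives $e^{\Phi(t)}\|\omega(t)\|_0\le CK^{-1/2}W$. We integrate the equation for $\hat\zeta_n$ from $t_*$ if $n^2\le b$, and from $t_1$ if $n^2>b$. In the second case $\Phi(t)\le n^2(t-t_1)$. So in both cases
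\[
e^{\Phi(t)}|\hat\zeta_n(t)|\le|\hat\zeta_n(t_1)|+CW\int_0^\infty e^{-|n^2-b|\tau-K\tau^2/2}d\tau\le|\hat\zeta_n(t_1)|+\frac{CW}{|n^2-b|+\sqrt K}.
\]
The function $x\mapsto x^2(|x^2-b|+\sqrt K)^{-2}$ is unimodal on $(0,\infty)$. Its maximum is at most $b/K+K^{-1/2}$. By the substitution $y=x^2$, its integral is at most $C(\sqrt{b/K}+K^{-1/4})$. Hence its sum over the positive integers is at most $C(\delta^{1/2}+K^{-1/4})$, and
\[
W\le\|w(t_1)\|_{X^0}+C(\delta^{1/4}+K^{-1/8})W.
\]
Here $C$ depends on $t_*$, but not on $\delta$ or $K$. For small $\delta$, the quantity $W$ stays bounded as $K\to\infty$. Then $w=0$ on $(t_1,t_*]$, a contradiction.
\end{proof}

\section{Absence of resonances}\label{nonres}

\begin{lem}\label{resonance}
For all but countably many $\kappa>0$, every $q_n$ has simple roots, and no element of $\Sigma_0$ is a sum of two or more elements of $\overline\Sigma$, repetitions being allowed.
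\end{lem}

\begin{proof}
The negatives of the roots of $q_n$ are the three branches $\sigma_{n,j}(\kappa)$ of the inverse of the rational function
\[
f_n(\sigma)=-\sigma^2/n^2+\sigma-1+n^2/\sigma
\]
from \eqref{fn}. Their sum is $n^2$. The finite critical points of $f_n$ solve $2\sigma^3-n^2\sigma^2+n^4=0$, and they are simple because $n^2\ne27$. The three critical values are distinct, since $f_n$ has degree three. By Vi\`ete's formulas their sum is $n^2/4-3$. So different $n$ have different sets of critical values. The monodromy group of $f_n$ is transitive and contains a transposition, hence it is $S_3$. Multiple roots occur only at the critical values, which we exclude.

Suppose that a relation $\sigma=\sigma_1+\dots+\sigma_k$ of the stated kind occurs for uncountably many $\kappa$. Each term is $\kappa/2$, a real branch $\sigma_{l,j}$, or $(l^2-\sigma_{l,j})/2$ with $\sigma_{l,j}$ the only real branch of its mode. There are countably many forms of such a relation. So one of them holds at uncountably many points of an interval free of the critical values involved, and then on the whole interval by analyticity. Moving all terms to one side, we see that a finite sum $\sum_{l,j}c_{l,j}\sigma_{l,j}$ is an affine function of $\kappa$.

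Let $n$ be the mode of the left-hand side $\sigma$. The term $\sigma$ cannot occur on the right, since all terms are positive and $k\ge2$. If $q_n$ has three real roots, one coefficient $c_{n,j}$ is therefore $1$ and the others are nonpositive. If it has one real root, exactly one $c_{n,j}$ is nonzero. In either case the $c_{n,j}$ are not all equal.

Let $\mathcal V_l$ be the span of the germs $\sigma_{l,1},\sigma_{l,2},\sigma_{l,3}$ modulo affine functions. The fundamental group of $\C$ minus the critical values involved acts on $\mathcal V_l$. As the branches are not affine and their sum is constant, this is the irreducible two-dimensional representation of $S_3$. A small loop acts nontrivially on it exactly when it surrounds a critical value of $f_l$. Hence the $\mathcal V_l$ are pairwise non-isomorphic, and their sum is direct. It follows that $\sum_jc_{n,j}\sigma_{n,j}=0$ in $\mathcal V_n$, so the $c_{n,j}$ are all equal. This is a contradiction.
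\end{proof}

\section{Conclusions}\label{conclusions}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y(t):=e^{\alpha t}\|z(T+1+t)\|_{X^s}$. Duhamel's formula for \eqref{abstract}, together with \eqref{after}, \eqref{N1} and \eqref{sg}, gives
\[
y(t)\le Cy(0)+C\int_0^t\big(1+(t-\tau)^{-3/4}\big)e^{-c\tau}y(\tau)\,d\tau .
\]
Choose $t_1=t_1(\kappa,s)$ so large that the part $\tau>t_1$ of the last term is at most $\frac12\sup_{[0,t]}y$ for every $t$. On $[0,t_1]$ the Gronwall inequality gives $y\le Cy(0)$. Hence $y\le Cy(0)$ for all times. Combining this with Proposition \ref{coldHs}, we obtain
\[
\|U(t)\|_{\cH^s}\le C\min\{1,e^{-\alpha(t-T)}\}\,\delta_s\qquad\text{for }t\ge1.
\]
We have $T=0$ if $\eta\ge\frac12$, and otherwise $T\le\gamma^{-1}\log(1/\eta)+C$ by Proposition \ref{waiting}. This proves \eqref{mainest}.

Now let $\eta\le\frac12$. Choose a free wave with $\frac12\|r^0_0\|_0^2=\kappa$ and $\Lambda\le\gamma+1/\log(1/\eta)$. The function $(1-\eta)^{1/2}r^0_0$ is at distance at most $\sqrt{2\kappa}\,\eta$ from $r_0^0$. So there is a smooth $r_0$ of mean zero with $\frac12\|r_0\|_0^2=(1-\eta)\kappa$ and $\|r_0-r^0_0\|_0\le2\sqrt\kappa\,\eta$. Take $\theta_0=\eta\kappa$. Then $T\ge\gamma^{-1}\log(1/\eta)-C$ by Proposition \ref{waiting}, and Proposition \ref{coldHs} gives \eqref{lower}.
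\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Constants may now depend on the solutions.

\textbf{Step 1: Existence of the rate.} By Theorem \ref{main} and \eqref{N2}, the difference $w=z-\tilde z$ solves $w'=Aw+F$ with $\|F\|_{Z^0}\le Ce^{-\alpha t}\|w\|_{X^0}$ for $t\ge1$. Let
\[
\beta:=\sup\{b:\|w(t)\|_{X^0}=O(e^{-bt})\}.
\]
This number is finite by Proposition \ref{uc}. Take $b\in(\beta,\beta+\alpha)\setminus\overline\Sigma$, so that $e^{-\alpha t}\|w\|_{X^0}=O(e^{-bt})$. By Lemma \ref{semigroup},
\[
\xi:=e^{-A}\Pi_bw(1)+\int_1^\infty e^{-\tau A}\Pi_bF\,d\tau
\]
is well defined in $\Pi_bX^0$, and
\begin{equation}\label{profile}
\begin{aligned}
w(t)-e^{tA}\xi={}&e^{(t-1)A}(I-\Pi_b)w(1)+\int_1^te^{(t-\tau)A}(I-\Pi_b)F\,d\tau\\
&-\int_t^\infty e^{(t-\tau)A}\Pi_bF\,d\tau=O(e^{-bt}).
\end{aligned}
\end{equation}
Since $b>\beta$, we have $\xi\ne0$. By Lemmas \ref{roots} and \ref{semigroup}, $e^{tA}\xi$ has an exact rate, which lies in $\Sigma$ and is less than $b$. So $w$ has the same exact rate, and it equals $\beta$. Finally, $U-\tilde U$ differs from the image of $w$ under the linearized change of variables by $O(e^{-\alpha t}\|w\|_{X^0})$. This proves the first part of the theorem.

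\textbf{Step 2: Every rate occurs.} Given $\beta\in\Sigma$, choose $b\in(\beta,2\beta)\setminus\overline\Sigma$ and $\beta'\in(b/2,\beta)$. There is a real $\xi\in\Pi_bX^s$ for which $e^{tA}\xi$ has rate $\beta$. If $\beta\in\Sigma_0$, take the real part of an eigenvector. If $\beta=\kappa/2$ and $\kappa>1$, take a rapidly convergent sum of such vectors over the non-real eigenvalues of all large blocks. If $\xi$ is small, Lemma \ref{semigroup} and \eqref{N2} show that
\[
z\mapsto e^{tA}\xi+\int_0^te^{(t-\tau)A}(I-\Pi_b)\cN(z)\,d\tau-\int_t^\infty e^{(t-\tau)A}\Pi_b\cN(z)\,d\tau
\]
is a contraction on a small ball for the norm $\sup_{t\ge0}e^{\beta't}\|z(t)\|_{X^s}$. The fixed point solves \eqref{abstract}, and $z(0)\in\cM^s$ because it is small. By \eqref{N2} and the Gronwall inequality, $z(t)=S(t)z(0)$. Since $2\beta'>b$, we have $z-e^{tA}\xi=O(e^{-bt})$, so its rate is $\beta$.

\textbf{Step 3: The generic rate.} Choose $b\in(\alpha,2\alpha)$ with $(\alpha,b]\cap\overline\Sigma=\emptyset$. For $z_0\in\cM^s$ put
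\[
\xi(z_0):=\lim_{t\to\infty}e^{-tA}\Pi_bS(t)z_0=\Pi_bz_0+\int_0^\infty e^{-\tau A}\Pi_b\cN(S(\tau)z_0)\,d\tau .
\]
The rate equals $\alpha$ whenever $\xi(z_0)\ne0$. For small $z_0$, the usual Duhamel formula is a contraction in the norm of Step 2 with $\beta'\in(b/2,\alpha)$. Hence $\xi$ is analytic near $0$, with $D\xi(0)=\Pi_b\ne0$. Every orbit tends to $0$ and $\xi=e^{-tA}\xi\circ S(t)$, so $\xi$ is analytic on the connected set $\cM^s$. Its zero set is therefore closed and nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
In Steps 1--3, let $\kappa$ be as in Lemma \ref{resonance}. Let $\lambda$ be an eigenvalue of a block, $\sigma=-\RRe\lambda$, and let $\ell$ be the corresponding left eigenfunctional on the complexification of $X^0$.

\textbf{Step 1: The homological equation.} For $k\ge2$, we claim that $Q\mapsto Q\circ e^A-e^\lambda Q$ is invertible on bounded $k$-linear forms, where $e^A$ acts in each argument. The sums of $k$ elements of $\overline\Sigma$ form a closed set, at some distance $d>0$ from $\sigma$. Choose $0<b_0<\dots<b_J$ outside $\overline\Sigma$, with $b_0<\alpha$, $b_J>\sigma$ and $b_j-b_{j-1}<d/k$. They split the space into the ranges of $\Pi_{b_j}-\Pi_{b_{j-1}}$ and $I-\Pi_{b_J}$, which correspond to the intervals $(b_{j-1},b_j)$ and $(b_J,\infty)$. For a product of $k$ nontrivial such subspaces, either the lower endpoints add up to more than $\sigma$, or the upper endpoints add up to less than $\sigma$. On this product the inverse is, respectively,
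\[
R\mapsto-\sum_{j\ge0}e^{-(j+1)\lambda}R\circ e^{jA}\qquad\text{or}\qquad R\mapsto\sum_{j\ge1}e^{(j-1)\lambda}R\circ e^{-jA}.
\]
These series converge by Lemma \ref{semigroup}, which proves the claim.

\textbf{Step 2: Construction.} Fix $\alpha'\in(0,\alpha)$ and an integer $K\ge1$ with $(K+1)\alpha'>\sigma$. Solving the homological equations in the degrees $2,\dots,K$, we find a polynomial $Q=\ell+O(\|z\|^2)$ with
\[
Q\circ S(1)-e^\lambda Q=O(\|z\|^{K+1}).
\]
In the equivalent norm $\sup_{j\ge0}e^{\alpha j}\|e^{jA}z\|$, the derivative $e^A$ of $S(1)$ at $0$ has norm at most $e^{-\alpha}$. So the holomorphic extension of $S(1)$ contracts a small complex ball by the factor $e^{-\alpha'}$. On this ball
\[
\Psi_\lambda:=\lim_{j\to\infty}e^{-j\lambda}Q\circ S(1)^j
\]
converges uniformly. It is analytic, $\Psi_\lambda=\ell+O(\|z\|^2)$, and $\Psi_\lambda\circ S(1)=e^\lambda\Psi_\lambda$.

These properties determine the germ of $\Psi_\lambda$. Indeed, the difference $\Delta$ of two such germs is $O(\|z\|^{K+1})$ by Step 1, and then $\Delta=e^{-j\lambda}\Delta\circ S(1)^j\to0$. Applying this to $e^{-\lambda t}\Psi_\lambda\circ S(t)$, we get $\Psi_\lambda\circ S(t)=e^{\lambda t}\Psi_\lambda$ for all $t\geq0$. As every orbit tends to $0$, this identity extends $\Psi_\lambda$ analytically to $\cM^0$. We let $\Psi_n$ be the vector whose coordinates in the eigenbasis of $A_n$ are the three functions $\Psi_\lambda$. By uniqueness, conjugate eigenfunctionals give conjugate functions, so $\Psi_n$ is real.

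\textbf{Step 3: Injectivity.} Let $z(0)\ne\tilde z(0)$, and take $b$ and $\xi\ne0$ from \eqref{profile}. There is an eigenvalue $\lambda$ with $\sigma<b$ and $\ell(\xi)\ne0$. Then
\[
e^{\lambda t}\big(\Psi_\lambda(z(0))-\Psi_\lambda(\tilde z(0))\big)=\ell(w(t))+O(e^{-\alpha t}\|w(t)\|_{X^0})=e^{\lambda t}\ell(\xi)+O(e^{-bt}).
\]
Hence $\Psi_\lambda(z(0))-\Psi_\lambda(\tilde z(0))=\ell(\xi)\ne0$.

\textbf{Step 4: An exceptional value.} The function $f_2(y)-f_1(1-y)$ tends to $+\infty$ as $y\to0$ and to $-\infty$ as $y\to1$. Let $y\in(0,1)$ be a zero, and put $\kappa=f_2(y)$. Then $-y$ is an eigenvalue of $A_2$, and $A_1$ has a non-real eigenvalue $\nu$ with $2\RRe\nu=-y$. The latter has the eigenvector $\mathbf e=(1/\nu,1,\kappa/(1+\nu))$, for which $\RRe\mathbf e_3>0$. Let $\ell$ be a left eigenvector of $A_2$ for $-y$. The tridiagonal form of $A_2$ shows that $\ell_3\ne0$.

We use the Fourier modes $n\ge1$ of $U$ as coordinates on $\cM^0$. Take the datum whose first mode is $\eps\RRe\mathbf e$ and whose higher modes vanish. Let $a(t)$ be the coefficient of $\eps^2$ in $\ell\cdot(2\hat u_2,\hat v_2,\hat\theta_2)(t)$. The only nonlinear term of the system is $(\theta-\kappa)v_x$. Hence $a(0)=0$ and
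\[
a'+ya=\frac{\ell_3}2\RRe(\mathbf e_3e^{\nu t})\RRe(e^{\nu t})=\frac{\ell_3}4\Big(e^{-yt}\RRe\mathbf e_3+\RRe(\mathbf e_3e^{2\nu t})\Big).
\]
Therefore $e^{yt}a(t)=\frac14\ell_3(\RRe\mathbf e_3)\,t+O(1)$ is unbounded. Suppose that $\Psi_2$ existed, and let $Q_2$ be the quadratic part of $\ell\cdot\Psi_2$. Comparing the coefficients of $\eps^2$ would give
\[
a(t)+Q_2\big(\RRe(e^{\nu t}\mathbf e)\big)=e^{-yt}Q_2(\RRe\mathbf e).
\]
This makes $e^{yt}a(t)$ bounded, a contradiction.
\end{proof}

\end{document}
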